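\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Int}{int}

\title{Taut foliations arise from foliar orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K30, 57R30, 57Q15}
\keywords{taut foliations, foliar orientations, branched surfaces, L-space conjecture}

\begin{document}

\begin{abstract}
We prove that a co-oriented taut foliation of a closed oriented 3-manifold arises from a foliar orientation of a triangulation if and only if one of its leaves is not simply connected. This answers a question of Dunfield, and shows that his combinatorial criterion detects every closed, oriented, irreducible 3-manifold with a co-oriented taut foliation. One vertex suffices for minimal $C^2$ foliations with holonomy, while in general the number of vertices needed is unbounded.
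\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dunfield's question}

The L-space conjecture \cite{BGW,Juh} predicts that an irreducible rational homology sphere has a co-oriented taut foliation exactly when it is not an L-space. To test this on a given manifold, one would like a finite certificate for the existence of a foliation. Dunfield introduced the following one. Triangulations are not required to be simplicial, and $M$ always denotes a closed, connected, oriented 3-manifold.

\begin{defn}[cf.\ \cite{Dun}, Section 7]\label{def:foliar}
An orientation $\mu$ of the edges of a triangulation $\T$ of $M$ is \emph{foliar} if:
\begin{enumerate}[(1)]
\item no face is a directed cycle, so that each face has one \emph{long} edge, running from its first corner to its last, and two \emph{short} edges;
\item in the link of each vertex, the outgoing edges span a non-empty connected subgraph, and so do the incoming edges;
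\item the directed 1-skeleton is strongly connected;
\item there is no \emph{sink edge}, that is, every edge occurs as a short edge of some face.
\end{enumerate}
\end{defn}

The first three conditions describe the local orientations of Calegari \cite{Cal00}. The 2-complex dual to $\T$ is smoothed by $\mu$ into a co-oriented branched surface $\B(\mu)$, and the last condition says that $\B(\mu)$ has no sink disk in the sense of Li \cite{Li}.

\begin{thm}[\cite{Dun}, Section 7]\label{thm:dun}
If a triangulation of $M$ has a foliar orientation, then $M$ has a co-oriented taut foliation.
\end{thm}

The criterion works very well in practice. It supplies most of the taut foliations in Dunfield's census, where $99.6\%$ of the $163{,}003$ non-L-spaces are shown to have one. He left open whether it can miss anything.

\begin{quest}[\cite{Dun}, Sections 1 and 7]\label{q:dun}
Does every taut foliation arise from a foliar orientation of some triangulation?
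\end{quest}

Two earlier results come close. Every co-oriented taut foliation induces a local orientation on a suitable triangulation \cite{Cal00}, but this orientation may have sink edges. Li \cite{Li} proved that every essential lamination, other than a lamination by planes, is carried by a branched surface without sink disks. However, his branched surfaces may have complicated complementary regions, and sectors other than disks on whose boundary every branch direction points inwards. They need not be dual to triangulations.

\subsection{Results}

Some modification of the foliation must be allowed in Question~\ref{q:dun}. If $\B(\mu)$ fully carries a measured lamination, then its heaviest sector is dual to a sink edge, so even a fibration has to be given some holonomy first. We allow only the standard operation of Denjoy blow-up, which thickens leaves into foliated products.

\begin{defn}\label{def:arise}
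A foliation $\F$ \emph{arises from} $\mu$ if $\B(\mu)$ fully carries a lamination obtained from a Denjoy blow-up of $\F$ by splitting open finitely many leaves.
\end{defn}

\begin{thm}\label{thm:main}
A co-oriented taut foliation of $M$ arises from a foliar orientation of some triangulation if and only if it has a leaf that is not simply connected.
\end{thm}

No transverse smoothness is assumed. If all leaves are simply connected, then either they are spheres and $M=S^2\times S^1$, or they are planes and $M=T^3$ (Rosenberg and Gabai, see \cite{Li}, Section 4). Since $T^3$ is also foliated by tori, Theorems~\ref{thm:dun} and~\ref{thm:main} give the following.

\begin{cor}
A closed, oriented, irreducible 3-manifold has a co-oriented taut foliation if and only if it has a triangulation with a foliar orientation.
\end{cor}

The criterion is simplest for one-vertex triangulations. These suffice for a large class of foliations.

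\begin{thm}\label{thm:one}
Let $\F$ be a co-oriented taut foliation of $M$ with a dense leaf. Suppose every minimal set of $\F$ has a leaf containing a simple closed curve whose holonomy is a contraction. Then $\F$ arises from a foliar orientation of a one-vertex triangulation.
\end{thm}

Here a \emph{contraction} is a germ whose iterates converge to the fixed point on a two-sided neighborhood of it. By a theorem of Ghys (see \cite{ET}, Section 1.2), a $C^2$ foliation with all leaves dense and with non-trivial holonomy has a leaf with non-trivial linear holonomy. The first homology of that leaf is generated by simple closed curves, so Theorem~\ref{thm:one} applies to all such foliations. On the other hand, Theorem~\ref{thm:main} becomes false if the number of vertices is bounded.

\begin{prop}\label{prop:many}
For each $k$ there is a co-oriented taut foliation which arises from a foliar orientation, but only on triangulations with at least $k$ vertices.
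\end{prop}

This is a statement about a given foliation. We do not settle the corresponding question about manifolds.

\begin{quest}
Does every closed, oriented, irreducible 3-manifold with a co-oriented taut foliation have a one-vertex triangulation with a foliar orientation?
\end{quest}

\subsection{Sections of a transverse flow}

We take finitely many disks in leaves that meet every orbit of a transverse flow, and collapse the flow segments between them. This way of producing branched surfaces is due to Christy and Goodman (see \cite{GS}), and is related to the flow-spines of Ishii \cite{Ish}. The complementary regions are balls from the start. Our task is to enlarge the disks so that the sinks disappear while the disks remain disks.

From Li's proof in \cite{Li} we take the idea of finding a ``safe'' part of the branched surface that meets every leaf, and splitting along paths that lead into it. Our safe part surrounds curves with attracting holonomy, which we create by blowing up leaves, as Bowden \cite{Bow} and Kazez--Roberts \cite{KR17} did for contact approximations. We also use the blow-up to make planes dense, and we split only along planes. A hole in one of the enlarged disks would then contain a homotopically essential loop, which is impossible.

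\vspace{6pt}

\textbf{Organisation of this paper.} Section~\ref{sec:prep} collects background and proves the easy half of Theorem~\ref{thm:main}. In section~\ref{sec:model} we define our branched surfaces and show that those without sinks give foliar orientations. In section~\ref{sec:sinks} we eliminate the sinks, assuming a supply of attracting holonomy, and deduce Theorem~\ref{thm:main}. That holonomy is constructed in section~\ref{sec:fences}. Section~\ref{sec:vertices} concerns the number of vertices.

\section{Preparations}\label{sec:prep}

\subsection{Taut foliations}

All foliations are co-oriented. After an isotopy, a taut foliation has smooth leaves and a continuous tangent plane field \cite{Cal01}, and is positively transverse to a smooth volume-preserving flow $\Phi$ (\cite{CKR}; see also \cite{Mas}, Proposition B.3). We fix such a flow. Any foliation transverse to $\Phi$ is taut.

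By the theorems of Novikov, Reeb and Rosenberg (see \cite{Cal07}), the leaves are $\pi_1$-injective. Their lifts to the universal cover $\widetilde M$ are properly embedded and separating. Moreover, either all leaves are spheres, or no leaf is a sphere and $M$ is irreducible. In particular, a positive transversal in $\widetilde M$ meets each leaf at most once. We use this as follows.

\begin{lem}\label{lem:null}
Consider a continuous family of positive transversals along a loop $c$, which begins and ends with subarcs of a transversal $\sigma$. Suppose that a point $x\in\sigma$ is carried along its leaf, through this family, to a point $y\in\sigma$. If $c$ is null-homotopic in $M$, then $x=y$.
\end{lem}

\begin{proof}
In $\widetilde M$ the family begins and ends on the same lift of $\sigma$. This lift meets the lifted leaf at most once.
\end{proof}

We need two standard results, both valid without transverse smoothness.

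\begin{thm}[Denjoy blow-up; \cite{Dip,Gab92}, and \cite{KR19}, Section 5]\label{thm:denjoy}
Let $L_1,L_2,\dots$ be countably many leaves of $\F$, and let $\rho_i\colon\pi_1(L_i)\to\mathrm{Homeo}_+[0,1]$ be homomorphisms. Then there is a foliation $\G$ transverse to $\Phi$, and a continuous surjection $c\colon M\to M$ which sends leaves of $\G$ onto leaves of $\F$ and sends each flow line monotonically onto itself, such that:
\begin{enumerate}[(1)]
\item $c$ is injective over $M-\bigcup L_i$;
\item $c^{-1}(L_i)$ is a product $L_i\times[0,1]$, whose intervals are flow segments collapsed by $c$, and on it $\G$ is the suspension of $\rho_i$.
\end{enumerate}
\end{thm}

We call $c^{-1}(L_i)$ the \textbf{band} over $L_i$. A Denjoy blow-up of a Denjoy blow-up of $\F$ is again a Denjoy blow-up of $\F$.

\begin{thm}[\cite{HH}, Chapter V]\label{thm:minimal}
For a codimension one foliation of a closed manifold, the union of the compact leaves is closed, and only finitely many minimal sets are not compact leaves.
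\end{thm}

We will insert the following actions into the bands.

\begin{lem}\label{lem:action}
Let $L$ be a connected orientable surface. Then $\pi_1(L)$ acts on $[0,1]$ so that:
\begin{enumerate}[(1)]
\item the points with trivial stabilizer are dense;
\item in every neighborhood of either endpoint, each $g\neq1$ moves some such point up and some such point down.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\pi_1(L)$ is countable, and is trivial or left-orderable. Order $\pi_1(L)\times\mathbb Q$ lexicographically and complete it. This gives an action on $\mathbb R$ with a dense set of points having trivial stabilizer. Divide $(0,1)$ into a bi-infinite sequence of intervals, and place on them alternately this action and its mirror image.
\end{proof}

In a band built from this action, the points with trivial stabilizer lie on simply connected leaves.

\subsection{Branched surfaces}

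Our branched surfaces are co-oriented and have generic branch locus. The \textbf{sectors} are the components of the complement of the branch locus. The \textbf{edges} are the components of the branch locus minus its double points. Along an edge, two \textbf{thin} sheets merge into one \textbf{thick} sheet.

An \textbf{exit} of a sector $P$ is an occurrence of $P$ as a thin sheet along an edge. It leads into the sector on the thick side. A \textbf{sink} is a sector with no exit; we do not require it to be a disk.

If $\mu$ satisfies Definition~\ref{def:foliar}(1), then the sectors of $\B(\mu)$ are dual to the edges of $\T$ and are co-oriented by $\mu$. Along the edge of $\B(\mu)$ dual to a face, the thick sheet is dual to the long edge of that face. So sink edges of $\T$ correspond exactly to sinks of $\B(\mu)$.

\begin{lem}\label{lem:easy}
If a taut foliation $\F$ arises from a foliar orientation $\mu$, then some leaf of $\F$ is not simply connected.
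\end{lem}

\begin{proof}
Let $\Lambda$ be the lamination in Definition~\ref{def:arise}. Since $\B(\mu)$ has no sink, by following exits we find a cycle of sectors. Let $\sigma$ be a fiber of the fibered neighborhood of $\B(\mu)$ over one of them.

Following leaves around the cycle gives a continuous increasing injection $h$ of the compact set $\Lambda\cap\sigma$ into itself. It has a fixed point, namely the limit of any orbit. It is not onto, since at each exit the other thin sheet also carries leaves. By Lemma~\ref{lem:null}, the leafwise loop through the fixed point is essential. Each leaf of $\Lambda$ covers a leaf of $\F$, and the lemma follows.
\end{proof}

\section{The branched surface models}\label{sec:model}

In this section and the next, $\G$ is a foliation transverse to $\Phi$ with no sphere leaves. A \textbf{plane} is a simply connected leaf of $\G$.

\subsection{Sections and boxes}

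\begin{defn}
A \emph{section} is a finite disjoint union $E$ of smooth compact subsurfaces of planes, such that every forward or backward half-orbit of $\Phi$ meets $\Int E$. A \emph{fiber} of $E$ is a flow segment between consecutive points of $\Int E$.

We require sections to be generic: each fiber contains at most two points of $\partial E$, and if it contains two, then the corresponding arcs of $\partial E$ cross transversely when projected along $\Phi$.
\end{defn}

By compactness the fibers have bounded length, so genericity can be achieved by a $C^1$-small perturbation of $\partial E$ within the leaves.

The space of fibers is a branched surface $\B(E)$, whose branch locus consists of the fibers that meet $\partial E$ (see \cite{GS}). Cutting $M$ open along $E$ gives a fibered neighborhood of $\B(E)$ with its vertical boundary pinched. Thus $\B(E)$ embeds in $M$, and its complementary regions are thickenings of the components of $E$. It fully carries the lamination obtained from $\G$ by splitting open the leaves that contain $E$.

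The fibers over a sector $P$ form an interval bundle, the \textbf{box} of $P$. Its \textbf{floor} and \textbf{ceiling} lie in $E$. Every loop in the floor lies in a plane, so by Lemma~\ref{lem:null} the box has trivial holonomy. It is therefore a product $P\times\overline{J_P}$, where $J_P$ is an open interval and each $P\times\{x\}$ lies in a leaf. Put
\[J=\bigsqcup_P J_P .\]
We identify a point $x\in J_P$ with the \textbf{plaque} $P\times\{x\}$.

Consider an edge with thin sectors $P',P''$ and thick sector $P$. Following leaves across it embeds $J_{P'}$ and $J_{P''}$ as the two components of $J_P-\{m\}$, where $m$ is the plaque adjacent to $\partial E$ along this edge. These embeddings and their inverses are called \textbf{moves}. There are finitely many moves, and each is a homeomorphism between open subintervals of $J$.

\subsection{From sections to foliar orientations}

\begin{prop}\label{prop:foliar}
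Suppose $D$ is a section and $\B(D)$ has no sink. Then some union $D'$ of components of $D$ is a section with $\B(D')=\B(\mu)$, where $\mu$ is a foliar orientation of a triangulation with one vertex for each component of $D'$.
\end{prop}

\begin{proof}
\textbf{Step 1: the components of $D$ are disks.} Otherwise there is a plane $L$ such that $L-D$ has a component $Q$ with compact closure in $L$. Then $Q$ contains only finitely many plaques. Start with one of them and repeatedly apply the move given by an exit. Such a move is defined on the whole interval $J_P$, and takes each plaque to one that is adjacent to it in the complement of $D$. So we remain in $Q$, and eventually some plaque recurs.

We obtain a loop in $L$ whose holonomy is a non-surjective embedding of some $J_P$ into itself. Since $L$ is simply connected, this contradicts Lemma~\ref{lem:null}.

\vspace{4pt}

\textbf{Step 2: we can make the sectors disks.} Suppose a sector $P$ is not an open disk. Then its floor contains a simple closed curve which bounds a disk $\Delta\subset D$ not contained in the floor. Lift to $\widetilde M$, and let $A$ be the annulus of fibers over $\partial\Delta$.

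The annulus $A$ is foliated by circles, which lie in distinct leaves. Each circle bounds a unique disk in its leaf. By Reeb stability these disks form a ball $W\cong\Delta\times[0,1]$. The flow is tangent to $A$ and transverse to the disks, so $W$ is a union of flow segments running from its bottom to its top. By Step~1, both the bottom and the top lie in the preimage $\widetilde D$ of $D$. A component of $\widetilde D$ that meets $\Int W$ cannot meet $A$, and so lies in $\Int W$. There is at least one such component, since $\Delta$ is not contained in the floor of $P$.

We claim that $\Int W$ embeds in $M$. If not, there is a deck transformation $g\neq1$ such that either $gW=W$ or $g\,\partial W$ meets $\Int W$. In the second case some fiber of $gA$ meets $\Int W$. The open fibers of $gA$ miss both $A$ and $\widetilde D$, so $gA\subset W$, and hence $gW\subset W$. In either case $g$ has a fixed point by Brouwer's theorem, which is absurd.

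The same argument shows that the only lift of the box of $P$ meeting $\Int W$ is the one containing $A$. Its fibers in $W$ run all the way from the bottom to the top, so no exit of $P$ lies in $W$.

Now delete the components of $D$ that lie in the image of $\Int W$. By the claim, these do not include the components containing the top and bottom of $W$. What remains is therefore a section. The box of $P$ absorbs the image of $W$ and keeps its exits, the other boxes inside $W$ disappear, and the remaining boxes and their exits are unchanged. So there is still no sink. The number of components has dropped, and after finitely many repetitions we reach a section $D'$ for which every sector is a disk.

\vspace{4pt}

\textbf{Step 3: the dual triangulation.} No edge of $\B(D')$ is a circle. Indeed, such a circle would be the whole boundary of the disk on its thick side, and that disk would be a sink. So $\B(D')$ is a special polyhedron whose complementary regions are open balls. It is therefore dual to a triangulation $\T$ of $M$ (\cite{Mat}, Section 1.1), with one vertex for each disk of $D'$. Let $\mu$ orient the edge dual to each box from the floor to the ceiling. We check Definition~\ref{def:foliar}.

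Along an edge of $\B(D')$, a fiber starts on a disk $u$, passes through the boundary of a disk $w$, and ends on a disk $v$. The dual face has edges $u\to w$, $w\to v$ and $u\to v$, the last one being dual to the thick sheet. This proves (1) and shows that $\B(D')=\B(\mu)$, which gives (4).

The outgoing edges at a vertex correspond to the floors tiling the upper side of its disk. Two floors that share an arc give adjacent vertices of the link. So the outgoing edges span a non-empty connected subgraph. The same holds for the incoming edges, which proves (2).

Finally, give each edge of $\T$ the flux of $\Phi$ through its box. These weights are positive. At each vertex, the incoming weights and the outgoing weights both add up to the flux through the disk. Hence if no edge leaves a set of vertices, then no edge enters it. As the 1-skeleton is connected, (3) follows.
\end{proof}

\section{Eliminating sinks}\label{sec:sinks}

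\subsection{Cutting along plaques}

Let $E$ be a section. We will enlarge it by finitely many plaques.

\begin{defn}\label{def:cut}
A finite set $K\subset J$ of plaques lying in planes is a \emph{cut set} if for each component $I$ of $J-K$ one can choose a move $T_I$ so that:
\begin{enumerate}[(1)]
\item $T_I$ is defined on all of $I$, and maps $I$ into a component $I^+$ of $J-K$;
\item for every $I$, some map in the sequence $I\to I^+\to I^{++}\to\cdots$ is not onto.
\end{enumerate}
We write $E_K$ for the union of $E$ with the closures of the plaques in $K$.
\end{defn}

\begin{lem}\label{lem:cut}
If $K$ is a cut set, then some regular neighborhood $D$ of $E_K$ in its leaves is a section for which $\B(D)$ has no sink.
\end{lem}

\begin{proof}
\textbf{Step 1: choose $D$.} Let $\N$ be a thin neighborhood of the branch locus of $\B(E)$, such that $P-\N$ is non-empty and connected for each sector $P$. Use local coordinates on the space of flow lines in which the branch locus is contained in $\{xy=0\}$ near a double point, and is $\{x=0\}$ along the rest of an edge.

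Let $\zeta$ be a vector field on $\N$ which equals $x\partial_x+y\partial_y$ near the double points, and whose $x$-component along the edges is $x\partial_x$. A trajectory of $\zeta$ that starts in a sector stays in that sector until it leaves $\N$. Lift $\zeta$ along the fibers to a vector field tangent to the leaves, defined outside $\Int E$.

The frontier of $E_K$ in its leaves is a finite graph lying over the branch locus. Add to $E_K$ a disk $\{x^2+y^2\leq\epsilon^2\}$ around each point of this graph that lies over a double point, and a strip $\{|x|\leq\epsilon'\}$ along the rest of the graph, where $\epsilon'\ll\epsilon\ll1$. Round the corners and perturb to general position. The result is a section $D$ such that:
\begin{enumerate}[(a)]
\item $D-E_K$ lies over $\N$, and $\zeta$ points out of $D$ along $\partial D$;
\item each edge of $\B(E)$ is crossed by an arc, running through $\N$ away from the double points, over which $D$ misses every pair of adjacent plaques that are both outside $K$.
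\end{enumerate}

\vspace{4pt}

\textbf{Step 2: find the exits.} Take any box of $D$, and a fiber $\sigma$ in it that lies over a sector of $\B(E)$. We will slide $\sigma$ through flow segments, keeping each endpoint on its leaf and keeping the interior disjoint from $D$, until an endpoint reaches $\partial D$. Before that moment $\sigma$ stays in the given box. At that moment the floor or the ceiling of the box reaches $\partial D$, so the box lies on the thin side of an edge of $\B(D)$. Such a slide therefore exhibits an exit.

First slide $\sigma$ along $\zeta$ until it leaves $\N$. By (a), no interior point of $\sigma$ can enter $D$. If an endpoint reaches $\partial D$, we are done. Otherwise $\sigma$ ends up over some $P-\N$ with both endpoints in $E_K$. Its interior then corresponds to a component $I$ of $J-K$.

Next slide $\sigma$ within $P-\N$, and then along the arc in (b) across the edge belonging to $T_I$. Both $I$ and $T_I(I)$ miss $K$, so by (a) and (b) the interior of $\sigma$ stays disjoint from $D$. If $T_I(I)\neq I^+$, then an endpoint of $\sigma$ moves onto a plaque in $I^+$, and so it reaches $\partial D$ before we leave $\N$. If $T_I(I)=I^+$, we repeat this step with $I^+$. By Definition~\ref{def:cut}(2), the process ends.
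\end{proof}

\subsection{Safe families}

\begin{defn}
Let $E$ be a section consisting of disks. A set of sectors of $\B(E)$ is a \emph{safe family} if each member has an exit leading into a member, and every leaf of $\G$ contains a plaque $x\in J_P$ for some member $P$.
\end{defn}

Given a safe family, let $J^0\subset J$ be the union of the intervals of its members. The \textbf{rank} of a plaque is the least number of moves needed to take it into $J^0$.

\begin{lem}\label{lem:rank}
The rank is bounded. Moreover, there is a finite set $K_0\subset J-J^0$ of plaques, lying in the leaves that contain $E$, such that on each component of $J-(J^0\cup K_0)$ a single move is everywhere defined and lowers the rank.
\end{lem}

\begin{proof}
Removing finitely many disjoint disks does not disconnect a leaf. So any plaque can be joined to a plaque in $J^0$ by a path in its leaf that misses $E$. In general position, this path misses the fibers over double points and crosses the fibers over edges finitely many times. Each crossing is a move. Hence every plaque has finite rank. As moves have open domains and $J^0$ is open, the rank is locally bounded on $J$.

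It is also bounded near the ends of each $J_P$. To see this, join a point of the floor of $P$ to a plaque in $J^0$ by a path in its leaf, generic with respect to the boxes just above it. Lift the path along $\Phi$ to the leaves just above. The surface $E$ meets only finitely many plaques of a compact foliation chart, so all sufficiently close lifts miss $E$. They all give the same sequence of moves, ending in $J^0$. The ceiling is treated in the same way. By compactness of the intervals $\overline{J_P}$, the rank is bounded by some $R$.

Let $J^k$ be the set of plaques of rank at most $k$. Then
\[J^{k+1}=J^k\cup\bigcup_\tau\tau^{-1}(J^k),\]
where $\tau$ runs over the moves. By induction, each $\tau^{-1}(J^k)$ is a finite union of open intervals, and those endpoints which belong to $J$ lie in the leaves that contain $E$. Let $K_0$ consist of all such endpoints outside $J^0$, for all $\tau$ and all $k<R$.

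Let $I$ be a component of $J-(J^0\cup K_0)$. Each of the sets $\tau^{-1}(J^k)$ either contains $I$ or misses it. So the rank is constant on $I$, and a move that lowers it at one point of $I$ does so at all of them.
\end{proof}

\begin{prop}\label{prop:safe}
A section consisting of disks and having a safe family has a cut set.
\end{prop}

\begin{proof}
The moves given by Lemma~\ref{lem:rank} define a finite-to-one map
\[T\colon J-(J^0\cup K_0)\to J\]
which lowers the rank. Put $K=\bigcup_{j\geq0}T^{-j}(K_0)$. This set is finite because the rank is bounded. It misses $J^0$, and it lies in the leaves that contain $E$, which are planes.

If a component $I$ of $J-K$ is not in $J^0$, let $T_I$ be the move that defines $T$ on $I$. By construction $T_I(I)$ misses $K$. If $I=J_P$ for a member $P$ of the safe family, let $T_I$ be given by an exit leading into another member. Moves of this second kind are not onto. Every sequence $I\to I^+\to\cdots$ reaches $J^0$, so $K$ is a cut set.
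\end{proof}

\subsection{Fences}

\begin{defn}
A \emph{fence} is a smoothly embedded compact annulus $A$ fibered by flow segments, together with a subsegment $[a,b]$ of one fiber and a direction around $A$, such that:
\begin{enumerate}[(1)]
\item $a$ and $b$ lie in planes;
\item the leaves of $\G|_A$ through $[a,b]$ go once around $\Int A$ and return inside $(a,b)$.
\end{enumerate}
A finite family of disjoint fences is \emph{complete} if every leaf of $\G$ meets one of the open segments $(a,b)$.
\end{defn}

\begin{lem}\label{lem:section}
Suppose $\G$ has a complete family of fences. Let $\mathcal P$ be a union of planes containing all their points $a,b$. Suppose that every half-orbit of $\Phi$ contains a compact arc which misses the fences and meets $\mathcal P$ in infinitely many points. Then there is a section $E\subset\mathcal P$ which consists of disks and has a safe family.
\end{lem}

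\begin{proof}
Consider a fence $A$ with return map $h$, so that $a<h(a)<h(b)<b$. Fix $0<\eta^-<\eta^+<\frac12$. Let $\alpha^-$ be the leaf arc in $A$ which starts at $a$ and makes $1+\eta^-$ turns. Let $\alpha^+$ be the one which starts at $b$ and makes $1+\eta^+$ turns. These arcs are disjoint and embedded. Thicken them in their leaves to thin disks $E^\pm$, with $E^\pm\cap A=\alpha^\pm$ and with $\partial E^\pm$ transverse to $A$. Do this for every fence, keeping the disks disjoint from each other and from the other fences.

By the hypothesis and compactness, there are finitely many foliation charts with the following properties. Each is a union of flow segments, misses the fences, and contains infinitely many plaques lying in $\mathcal P$. Every half-orbit passes through the interior of one of them from bottom to top. From each chart in turn, choose a plaque in $\mathcal P$ that misses the disks already chosen. After a small perturbation, these disks and the $E^\pm$ form a section $E$.

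The map $h$ has a fixed point, so $A$ contains a closed leaf $\gamma$ between the two spirals. Follow the flow segment through $\gamma$ that lies between the spirals, going once around $A$ in the given direction. Only $E^-$ and $E^+$ meet $A$. So this segment varies continuously except at the terminal points of $\alpha^-$ and $\alpha^+$, where it becomes longer. Thus $\gamma$ passes through two boxes, and each has an exit leading into the other.

After half a turn, the segment is the image of $[a,b]$ under holonomy. Hence every leaf through $(a,b)$ contains a plaque of one of the two boxes. As the family of fences is complete, the sectors of all these boxes form a safe family.
\end{proof}

\begin{rem}\label{rem:cycle}
The two boxes of a fence are distinct. Indeed, $\gamma$ is essential by Lemma~\ref{lem:null}, and in $\widetilde M$ these boxes join one lift of $E^-$ to two lifts of $E^+$ that differ by $\gamma$. Boxes of different fences have their floors in different disks. So the safe family is a disjoint union of cycles of length two, and the return map of each cycle is conjugate to a restriction of $h$.
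\end{rem}

The following will be proved in section~\ref{sec:fences}.

\begin{prop}\label{prop:fences}
Let $\F$ be a taut foliation with a leaf that is not simply connected. Then $\F$ has a Denjoy blow-up $\G$ which has a complete family of fences, and in which every open flow segment meets a plane.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Lemma~\ref{lem:easy}. For the other, take $\G$ from Proposition~\ref{prop:fences}. Every half-orbit contains an arc that misses the fences, so Lemma~\ref{lem:section} applies with $\mathcal P$ the union of all planes. Proposition~\ref{prop:safe} and Lemma~\ref{lem:cut} then give a section whose branched surface has no sink. By Proposition~\ref{prop:foliar} there is a section $D'$ with $\B(D')=\B(\mu)$ for a foliar orientation $\mu$. This branched surface fully carries $\G$ split open along the leaves that contain $D'$. Hence $\F$ arises from $\mu$.
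\end{proof}

\section{Constructing fences}\label{sec:fences}

In this section we prove Proposition~\ref{prop:fences}. Its hypothesis implies that no leaf of $\F$ is a sphere and that $M$ is irreducible.

\subsection{Minimal sets}

The next two lemmas are familiar from the contact approximation of foliations (cf.\ \cite{Bow,KR17}). We include the arguments.

\begin{lem}\label{lem:planes}
Every minimal set of $\F$ contains a leaf that is not simply connected.
\end{lem}

\begin{proof}
Suppose a minimal set $Z$ consists of planes. Then $Z\neq M$. Let $V$ be the metric completion of any component of $M-Z$. By \cite{Dip}, $V$ is the union of a compact core and finitely many products $F\times[0,1]$, where each $F$ is a non-compact subsurface of a boundary leaf. The boundary leaves are planes, so after enlarging the core we may assume that each $F$ is a half-open annulus. Then the core is a deformation retract of $V$, and its boundary consists of spheres.

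Each of these spheres bounds a ball in $M$. The ball cannot contain the adjacent product $F\times[0,1]$, since lifted leaves are properly embedded in $\widetilde M$. So the ball contains the core. It follows that every loop in $V$ is null-homotopic in $M$, and hence that every leaf in $V$ is simply connected. Thus all leaves of $\F$ are simply connected, contrary to the hypothesis.
\end{proof}

A \textbf{packet} is either a compact leaf, or an embedded product $S\times[0,1]$ whose intervals are flow segments and whose two boundary components are compact leaves. Every minimal set inside a packet is a compact leaf, because the supremum of a holonomy orbit in $[0,1]$ is a global fixed point.

\begin{lem}\label{lem:packets}
After a Denjoy blow-up, the compact leaves of $\F$ are contained in finitely many disjoint packets.
\end{lem}

\begin{proof}
Let $S$ be a compact leaf, and fix a short flow segment through it and finitely many generators of $\pi_1(S)$. Suppose another compact leaf meets the segment at a point $x$ close to $S$. The holonomy of each generator must fix $x$. Otherwise, iterating it or its inverse would give infinitely many points of that leaf on the segment. So every compact leaf passing close enough to $S$ is a graph over $S$ along the flow.

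It follows that some packet contains all compact leaves meeting a neighborhood of $S$. By Theorem~\ref{thm:minimal}, finitely many packets contain all compact leaves. A compact leaf inside a packet divides it into two packets. So after subdividing and discarding redundant ones, we may assume that two packets meet only in common boundary leaves.

Blow up each common boundary leaf $S$, using an action that factors through a surjection $\pi_1(S)\to\mathbb Z$ and has no fixed point in $(0,1)$. The new bands contain no interior compact leaves, and the packets become disjoint.
\end{proof}

\subsection{The blow-up}

\begin{proof}[Proof of Proposition~\ref{prop:fences}]
We may assume that $\F$ is as in Lemma~\ref{lem:packets}. By Theorem~\ref{thm:minimal} and Lemma~\ref{lem:planes}, we can choose a non-simply connected leaf in each of the finitely many minimal sets that are not compact leaves. Let $Z_1,\dots,Z_n$ be these leaves together with the packets. They are disjoint, and every leaf closure meets one of them.

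Choose a countable set of leaves with dense union, including the chosen leaves and the boundary leaves of the packets. Blow them all up using the actions of Lemma~\ref{lem:action}, and call the result $\G$. Every open flow segment meets the interior of a band, and therefore meets a plane.

Fix $i$, and write $c^{-1}(Z_i)=S\times[0,1]$. Choose an essential smooth simple closed curve $\gamma\subset S$. Extend the annulus $\gamma\times[0,1]$ slightly along the flow at both ends, and let $h$ be the holonomy around it. Then $h$ is defined on a neighborhood of $[0,1]$ and fixes $0$ and $1$. It fixes no point that lies in a plane, since $\gamma$ is essential in $M$.

Choose a point $a<0$ which is close to $0$ and lies in a plane. Reversing $\gamma$ if necessary, we may assume that $h(a)>a$. The part of $S\times[0,1]$ next to $S\times\{1\}$ is a band. So by Lemma~\ref{lem:action}(2) there is a point $b\in(\frac12,1)$ which lies in a plane and satisfies $h(b)<b$. This gives a fence with segment $[a,b]$.

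Now take a disjoint parallel copy of $\gamma$, and identify the intervals $[0,1]$ over the two curves by holonomy along an arc between them. The symmetric argument gives a second fence, whose segment $[a',b']$ has $0<a'<\frac12$ and $b'>1$. Every leaf in $S\times[0,1]$ meets $(a,b)$ or $(a',b')$. These segments are open, so the same holds for every leaf whose closure meets $c^{-1}(Z_i)$.

Before they are extended, the $2n$ annuli are compact, embedded and disjoint. They remain so if the extensions are small. Finally, $c$ sends the closure of any leaf of $\G$ onto the closure of a leaf of $\F$, which meets some $Z_i$. So the family of fences is complete.
\end{proof}

\section{The number of vertices}\label{sec:vertices}

\subsection{One vertex}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For each minimal set, choose a simple closed curve with contracting holonomy. The leaves that meet a short transversal through this curve form an open set, and all of them accumulate on the curve. So this open set contains no other minimal set. These open sets cover $M$. Hence there are finitely many minimal sets, and we have chosen disjoint curves $\gamma_1,\dots,\gamma_n$.

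Since $\F$ has a dense leaf, the dense leaves form a residual subset of $M$. Choose a dense leaf $L$ that contains none of the $\gamma_i$, and blow it up using Lemma~\ref{lem:action}. Let $\G$ be the result, and let $\ell$ be a plane in the band over $L$. Then $\ell$ meets every interval of the band. The holonomy of each $\gamma_i$ in $\G$ is still a contraction, because the leaf containing $\gamma_i$ was not blown up.

Take thin disjoint annuli of flow segments around the $\gamma_i$ in $\F$, with smooth boundary, and let $A_i$ be smooth annuli lying slightly inside their preimages under $c$. As $L$ is dense, $\ell$ passes arbitrarily close to $\gamma_i$ on both sides. So each $A_i$ is a fence with endpoints in $\ell$, and with its segment inside the domain of contraction. These fences form a complete family. In $\F$, every half-orbit contains an arc that misses the thin annuli, and $L$ meets this arc infinitely often. Hence Lemma~\ref{lem:section} applies with $\mathcal P=\ell$, and gives a section $E\subset\ell$ with a safe family.

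The set $K_0$ of Lemma~\ref{lem:rank} also lies in $\ell$. By adding the plaques met by finitely many generic paths in $\ell$, enlarge it to a finite set $K_1$ such that $E_{K_1}$ is connected. The set $K_1$ may meet $J^0$. Let $T$ be the map in the proof of Proposition~\ref{prop:safe}, and extend it over $J^0$ by the exits around the cycles of Remark~\ref{rem:cycle}. Put
\[K=\bigcup_{j\geq0}T^{-j}(K_1).\]

We claim that $K$ is finite. On $J^0$ the map $T$ is injective, and the return map of each cycle is a contraction. So the only plaques with infinitely many successive preimages in $J^0$ are those along the curves $\gamma_i$, and these do not lie in $\ell$. Outside $J^0$, taking a preimage raises the rank, which is bounded. Since $T$ is finite-to-one, the claim follows.

On each component of $J-K$, the map $T$ is a single move whose image misses $K$. The sequence $I\to I^+\to\cdots$ eventually enters $J^0$ and becomes periodic. Its maps cannot all be onto, since no iterate of a contraction maps a non-degenerate interval onto itself. So $K$ is a cut set.

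Each plaque $x\in K-K_1$ is adjacent to the plaque $T(x)\in K$, and some iterate of $T$ takes $x$ into $K_1$. Hence $E_K$ is connected. Lemma~\ref{lem:cut} now gives a connected section whose branched surface has no sink, and Proposition~\ref{prop:foliar} gives a foliar orientation with one vertex.
\end{proof}

\subsection{Many vertices}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
Choose a closed irreducible manifold with a connected, non-separating, norm-minimizing surface $S$ of positive genus which is not a fiber. By Gabai \cite{Gab83}, $S$ is a leaf of a co-oriented taut foliation. Let $\F$ be the lift of this foliation to the $k$-fold cyclic cover $M$ dual to $S$. The $k$ lifts of $S$ cut $M$ into $k$ pieces, none of which is a product.

By Theorem~\ref{thm:main}, $\F$ arises from a foliar orientation. Let $\mu$ be any such orientation. Then copies of the $k$ lifts of $S$ lie in the fibered neighborhood of $\B(\mu)$, transverse to its fibers. Each complementary ball of this neighborhood lies in one of the $k$ pieces. A piece containing no ball would be a union of coherently oriented fiber segments with endpoints on its boundary, and so would be a product. Hence there are at least $k$ balls, and the triangulation has at least $k$ vertices.
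\end{proof}

\end{document}
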